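\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nt}{\mathfrak{n}_{\mathrm{tame}}}
\newcommand{\nw}{\mathfrak{n}_{\mathrm{wild}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Conductor exponents of Frey hyperelliptic curves from two substitutions}
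\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azon, Curc\'o-Iranzo, Khawaja, Maistret and Mocanu used cluster pictures to determine the conductor exponents at odd places of the Frey hyperelliptic curves of Kraus and Darmon, over $\Q$ and over $\Q(\zeta_r+\zeta_r^{-1})$. We give a short proof of their theorems which handles the three families and the two base fields together. Two linear substitutions show that, up to an explicit quadratic twist, each curve reduces to a curve with at most nodes. The wild part is read off from the discriminant of an Eisenstein polynomial. The proof uses neither cluster pictures nor real multiplication, and no splitting field has to be determined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conductor of a curve $C$ over a number field measures the ramification of the Tate module of its Jacobian. Its exponent at a finite place is the sum of a tame part, which is the codimension of the inertia invariants, and a wild part. When $C$ is a Frey curve attached to a generalised Fermat equation, these exponents govern the levels of the modular forms that occur in the modular method.

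For the Frey hyperelliptic curves of signatures $(r,r,p)$ and $(p,p,r)$, the exponents at odd places were determined in \cite{ACKMM}. The proof there solves for the roots of the defining polynomials, draws their cluster pictures, finds the ramification of the splitting fields, and evaluates the formulae of \cite{DDMM} for each family over each base field.

The aim of this paper is to reach the same result directly. If a ramified quadratic twist of $C$ is semistable over some finite extension of a local field, then an element of inertia has $-1$ as its only eigenvalue. There are then no inertia invariants, over that extension or over any smaller field. At the prime $r$ this observation gives the tame part in every case but one. In the remaining case the stable reduction is a pair of lines, and we count the Galois orbits on their intersection points.

\subsection{Setup}

Fix primes $p,r\geq 5$ and put $g=\frac{r-1}{2}$. Let $\zeta$ be a primitive $r$-th root of unity, and write
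\[
\omega_j=\zeta^j+\zeta^{-j}\quad(0\leq j\leq g),\qquad \omega=\omega_1,\qquad \cK=\Q(\omega),\qquad h_r(x)=\prod_{j=1}^{g}(x-\omega_j).
\]
To integers $z\neq0$ and $s$ we attach the Dickson polynomial
\[
D(x)=(-z)^g\,x\,h_r\Bigl(2-\frac{x^2}{z}\Bigr)=x\prod_{j=1}^{g}\bigl(x^2+(\omega_j-2)z\bigr)\in\Z[x],
\]
together with
\[
F(x)=D(x)-s\qquad\text{and}\qquad\Delta=s^2-4z^r.
\]

\begin{defn}[The three families]\label{def:curves}
Let $a,b,c$ be non-zero integers with $\gcd(a,b,c)=1$ which satisfy the relation shown below. Kraus's curve $C_r$ \cite[\S3]{BCDF} and Darmon's curves $C_r^{\pm}$ \cite{Darmon} are the following curves of genus $g$ over $\Q$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|l}
 & \text{relation} & z & s & \Delta & \text{equation}\\ \hline
C_r & a^r+b^r=c^p & -ab & a^r-b^r & (a^r+b^r)^2=c^{2p} & y^2=F(x)\\
C_r^- & a^p+b^p=c^r & c^2 & 2(a^p-b^p) & -16a^pb^p & y^2=F(x)\\
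C_r^+ & a^p+b^p=c^r & c^2 & 2(a^p-b^p) & -16a^pb^p & y^2=(x+2c)F(x)
\end{array}
\]
\end{defn}

In \cite{ACKMM}, the polynomial $F$ is called $f_r$ in the first row and $g_r^-$ in the other two. Since $a,b,c$ are pairwise coprime and $p\geq5$, in every row
\begin{equation}\label{eq:hyp}
z\Delta\neq0,\qquad\text{no odd prime divides both $z$ and $\Delta$},\qquad r\mid\Delta\ \Longrightarrow\ r^3\mid\Delta.
\end{equation}

\subsection{Main results}

We combine the two main theorems of \cite[\S1.2]{ACKMM} in one statement.

\begin{theorem}[Theorems \ref{thm:div} and \ref{thm:nondiv}]\label{thm:main}
Let $C\in\{C_r,C_r^-,C_r^+\}$, let $q$ be an odd prime, and let $\fq$ be a place of $\cK$ above $q$. Then $C/\Q$ has bad reduction at $q$ if and only if $q\mid r\Delta$, and the conductor exponents are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cl|c|c}
 & & \n(C/\Q_q) & \n(C/\cK_\fq)\\ \hline
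\mathrm{(a)} & q\neq r,\ q\mid\Delta & \frac{r-1}{2} & \frac{r-1}{2}\\
\mathrm{(b)} & q=r,\ r\mid\Delta,\ \text{excluding case }\mathrm{(c)} & r-1 & r-1\\
\mathrm{(c)} & q=r,\ C=C_r^+,\ r\mid a & r-2 & \frac{r-1}{2}\\ \hline
\mathrm{(d)} & q\neq r,\ q\nmid\Delta & 0 & 0\\
\mathrm{(e)} & q=r,\ r\nmid\Delta,\ F\text{ reducible over }\Q_r & r-1 & r-1\\
\mathrm{(f)} & q=r,\ r\nmid\Delta,\ F\text{ irreducible over }\Q_r & r & \frac{3(r-1)}{2}
\end{array}
\]
Moreover, $F$ is reducible over $\Q_r$ whenever $r\mid\Delta$ or $C=C_r$.
\end{theorem}

Thus the exponent of $C_r$ at $q=r$ is always $r-1$, and that of $C_r^-$ depends only on whether $F$ is reducible. For $C_r^+$, case (b) is the case $r\mid b$. In the first theorem of \cite[\S1.2]{ACKMM}, the condition ``$q\neq r$, and $r\mid ab$'' is a misprint for ``$q\neq r$ and $q\mid ab$'', which is what the body of that paper states.

The proof also gives the corollary on twists from \cite[\S1.2]{ACKMM}.

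\begin{cor}[Corollary \ref{cor:twist}]
In case \textup{(b)}, the quadratic twist of $C/\cK_\fq$ by any uniformizer is semistable, with conductor exponent $\frac{r-1}{2}$.
\end{cor}

\begin{remark}
The argument does not depend on the existence of solutions to the Fermat equations. It applies to $y^2=F(x)$ for all integers $z,s$ satisfying \eqref{eq:hyp}. If $z=c^2$, it also applies to $y^2=(x+2c)F(x)$, with the conditions $q\mid a$ and $q\mid b$ read as $q\mid s+2c^r$ and $q\mid s-2c^r$.
\end{remark}

\subsection{Related work}

Over $\cK$, the exponents were first computed by Billerey--Chen--Dieulefait--Freitas \cite[\S5]{BCDF} for $C_r$, and by Chen--Koutsianas \cite[\S7]{CK} for $C_5^\pm$. These authors combine explicit changes of variables with the local types of the two-dimensional representations provided by real multiplication. Their work is the closest to ours in method. Our substitutions are of the same kind as theirs, and the factorisation behind the first one already appears in \cite{Darmon}, which builds on \cite{TTV}.

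Two later papers treat both signatures uniformly. The parameters $(z,s)$ are, up to the sign of $s$, those of Cazorla Garc\'ia--Villagra Torcomian \cite{CV}, who apply the method of \cite{ACKMM} to $y^2=F(x)$; see also \cite{CKV}. Azon \cite{Azon} works over $\cK$ and uses real multiplication to avoid the cluster formula for the tame part, but still relies on cluster pictures and on the ramification of the splitting field. These papers cover further parameters, and \cite{Azon} also covers places above $2$. We do not reprove those extensions.

Computing the wild part from the $2$-torsion is the idea behind the wild formula in \cite[Theorem 11.3]{DDMM}, and we prove the one case that we need. Irreducibility criteria for $F$ are given in \cite{CV}, and Eisenstein's criterion is used in this context in \cite{PV}. For $z=1$, the discriminant of the field generated by a root of $F$ was studied by Gassert \cite{Gassert}.

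What is new here is the reduction of the whole theorem, for all three curves and both fields, to two substitutions and one discriminant. The only substantial input is Grothendieck's description of the Tate module of a semistable curve, on which the cluster formulae also rest.

\subsection{Overview}

Section \ref{sec:background} contains two lemmas on conductors and the identities for $D$ that we need. Section \ref{sec:div} proves cases (a)--(c) of Theorem \ref{thm:main}, and Section \ref{sec:nondiv} proves cases (d)--(f).

\section{Notation and Background}\label{sec:background}

\subsection{Notation}\label{sec:notation}

Throughout, $q$ is an odd prime and $K\subseteq L$ are finite extensions of $\Q_q$. We write $\cO_K$, $\fm_K$, $v_K$, $G_K$ and $I_K$ for the ring of integers, maximal ideal, normalised valuation, absolute Galois group and inertia group of $K$. A bar denotes reduction. The field $\cK_\fq=\Q_q(\omega)$ is unramified over $\Q_q$ if $q\neq r$, and is totally and tamely ramified of degree $g$ if $q=r$.

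Put $\pi=1-\zeta$ and $\lambda=\omega-2$. In $\Z[\zeta]$, every $1-\zeta^k$ with $r\nmid k$ is a unit times $\pi$, and $r$ is a unit times $\pi^{r-1}$. The identities
\[
\omega_i-\omega_j=\zeta^{-i}(1-\zeta^{i+j})(1-\zeta^{i-j}),\qquad \omega_j+2=\zeta^{-j}(1+\zeta^j)^2
\]
therefore give the following facts in $\cK_\fq$.
\begin{enumerate}
\item[(U1)] $\lambda$ is a unit if $q\neq r$, and a uniformizer if $q=r$.
\item[(U2)] The numbers $\varepsilon_j=(\omega_j-2)/\lambda$, for $0\leq j\leq g$, are integral and have pairwise distinct reductions. Note that $\varepsilon_0=0$.
\item[(U3)] $\omega_j+2$ is a unit for $0\leq j\leq g$.
\end{enumerate}

\subsection{Curves, Jacobians and conductors}

Let $C/K$ be any curve of genus $g\geq2$, with Jacobian $J$. Its conductor exponent can be computed on the $\ell$-adic Tate module for any $\ell\neq q$ \cite[\S4]{SGA}. We take $\ell=2$ and set $V=T_2J\otimes\Q_2$. Then $\n(C/K)=\nt(C/K)+\nw(C/K)$, where
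\[
\nt(C/K)=\codim V^{I_K},\qquad \nw(C/K)=\int_0^\infty\codim V^{G_K^u}\,du
\]
and $G_K^u$ is the upper ramification filtration. Unramified base change affects neither part. If $L/K$ is tame with ramification index $e$, then $G_L^{eu}=G_K^u$ for $u>0$ \cite[IV, \S3]{Serre}, and so
\begin{equation}\label{eq:basechange}
\nw(C/L)=e\,\nw(C/K).
\end{equation}

We use the following classical result.

\begin{theorem}[{\cite[\S\S3, 12]{SGA}; see also \cite[Theorem 1.5]{DDM}}]\label{thm:groth}
Suppose that $C/L$ has a stable model over $\cO_L$, and let $\Upsilon$ be the dual graph of its geometric special fibre.
\begin{enumerate}
\item The group $I_L$ acts unipotently on $V$, wild inertia acts trivially, and $\n(C/L)=\dim H^1(\Upsilon,\Q_2)$.
\item If $L/K$ is Galois and all components of the fibre are rational, then $V^{I_L}\simeq H^1(\Upsilon,\Q_2)$ as $I_K$-modules. Here $I_K$ acts on $\Upsilon$ through the natural action of $\Gal(L/K)$ on the stable model.
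\end{enumerate}
\end{theorem}

The statement in \cite{DDM} uses the minimal regular model. Its dual graph is a subdivision of $\Upsilon$, so it has the same cohomology.

\begin{lemma}\label{lem:wild}
Let $f\in\cO_K[x]$ be a translate of a monic Eisenstein polynomial of degree $2g+1$. Let $C$ be the curve $y^2=f(x)$, or the curve $y^2=(x-x_0)f(x)$ with $x_0\in K$. Then $\nw(C/K)=v_K(\disc f)-2g$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of roots of $f$. The Weierstrass points of $C$ are the points $(\gamma,0)$ with $\gamma\in\cR$, and one further point $W$, which is $K$-rational. The classes of the divisors $(\gamma,0)-W$ span $J[2]$ over $\F_2$, and the only relation is that their sum vanishes \cite[IIIa, \S2]{Mumford}. As $\#\cR$ is odd, this gives $\F_2[\cR]\simeq J[2]\oplus\F_2$ as $G_K$-modules.

For $u>0$ the group $G=G_K^u$ is pro-$q$, so it acts on $T_2J$ through a finite group of odd order. Averaging over this group gives
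\[
\dim V^G=\dim_{\F_2}J[2]^G=\#(\cR/G)-1.
\]
Hence $V$ and the permutation representation $\Q[\cR]$ have the same wild conductor. The Artin conductor of $\Q[\cR]$ is the valuation of the discriminant of $K(\gamma)/K$, for $\gamma\in\cR$ \cite[VI, \S2]{Serre}. By the Eisenstein property, $K(\gamma)/K$ is totally ramified with ring of integers $\cO_K[\gamma]$ \cite[I, \S6]{Serre}. So this conductor equals $v_K(\disc f)$, and its tame part equals $2g$ because $I_K$ is transitive on $\cR$.
\end{proof}

\subsection{Nodal equations}

\begin{defn}
A separable polynomial $\phi\in\cO_L[X]$ of degree at most $2g+2$ is \emph{$d$-nodal} if $\bar\phi$ has degree at least $2g+1$, has exactly $d$ double roots, and has no root of higher multiplicity.
\end{defn}

\begin{lemma}\label{lem:nodal}
Let $C/K$ be a curve which over $L$ has an equation $Y^2=t\,\phi(X)$, where $t\in L^\times$ and $\phi$ is $d$-nodal.
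\begin{enumerate}
\item If $v_L(t)$ is even, then $C/L$ is semistable and $\n(C/L)=\min(d,g)$. If moreover $d=0$, then $C/L$ has good reduction.
\item If $v_L(t)$ is odd, then $\nt(C/K)=2g$.
\item If $L/K$ is tame, then $\nw(C/K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After rescaling $Y$ and absorbing a unit into $\phi$, we may assume that $t=1$. The charts $Y^2=\phi(X)$ and $Y_1^2=X_1^{2g+2}\phi(1/X_1)$ glue to a proper flat model over $\cO_L$. Its geometric special fibre has a node above each double root of $\bar\phi$ and is smooth elsewhere. If $d\leq g$, then $\bar\phi$ has a simple root, so the fibre is irreducible and $\Upsilon$ is one vertex with $d$ loops. If $d=g+1$, the fibre consists of two lines, and $\Upsilon$ is two vertices joined by $g+1\geq3$ edges. In both cases the model is stable, and Theorem \ref{thm:groth}(1) applies.

(2) Let $V'$ be the representation of $G_L$ attached to $Y^2=\phi(X)$, and let $\chi$ be the quadratic character of $L(\sqrt t)/L$. The hyperelliptic involution acts as $-1$ on the Jacobian, so $V\simeq V'\otimes\chi$. Since $\chi$ is ramified, some $\sigma\in I_L\subseteq I_K$ has $\chi(\sigma)=-1$. By (1) and Theorem \ref{thm:groth}(1), $\sigma$ is unipotent on $V'$. Its only eigenvalue on $V$ is therefore $-1$, and $V^{I_K}=0$.

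(3) By (1), $C$ is semistable over the tame extension $L(\sqrt t)$ of $K$. Now use Theorem \ref{thm:groth}(1) and \eqref{eq:basechange}.
\end{proof}

\subsection{On the Dickson polynomial}

The following identities are classical.

\begin{lemma}\label{lem:dickson}
We have $D(x)\equiv x^r\pmod r$. Moreover:
\begin{enumerate}
\item $D(\alpha+\beta)=\alpha^r+\beta^r$ whenever $\alpha\beta=z$;
\item $(x^2-4z)\,D'(x)^2=r^2\bigl(D(x)^2-4z^r\bigr)$;
\item $D(x)-2w^r=(x-2w)\prod_{j=1}^g(x-w\omega_j)^2$ whenever $w^2=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence holds because $\omega_j\equiv2\pmod\pi$. For (1), the $j$-th quadratic factor of $D$ takes the value $(\alpha+\zeta^j\beta)(\alpha+\zeta^{-j}\beta)$ at $\alpha+\beta$. Differentiating (1) with respect to $\alpha$, with $\beta=z/\alpha$, gives
\[
(\alpha-\beta)\,D'(\alpha+\beta)=r(\alpha^r-\beta^r),
\]
and the square of this identity is (2). Finally, take $\alpha=w\zeta^j$ and $\beta=w\zeta^{-j}$. We get $D(w\omega_j)=2w^r$ for $0\leq j\leq g$, and $D'(w\omega_j)=0$ for $1\leq j\leq g$. This accounts for all $2g+1$ roots of the monic polynomial $D-2w^r$, proving (3).
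\end{proof}

Evaluating (2) at a root $\gamma$ of $F$, we obtain
\begin{equation}\label{eq:root}
(\gamma^2-4z)\,\bigl(F'(\gamma)/r\bigr)^2=\Delta,\qquad\text{where }F'/r\in\Z[x].
\end{equation}
In particular $F$ is separable, and so is $(x+2c)F$ when $z=c^2$.

\section{Places dividing \texorpdfstring{$\Delta$}{Delta}}\label{sec:div}

From now on $C$ is one of the curves of Definition \ref{def:curves}. In this section we assume that $q\mid\Delta$, and we take $L=\cK_\fq=\Q_q(\omega)$.

\subsection{The first substitution}

By \eqref{eq:hyp}, $z$ is a $q$-adic unit, and $s/(2z^g)$ is a square root of $z$ modulo $q$. Hensel's lemma lifts it to $w\in\Z_q^\times$ with $w^2=z$ and $2w^r\equiv s\pmod q$. In the product $\Delta=(s-2w^r)(s+2w^r)$ the second factor is a unit. It follows that
\[
\eta\coloneqq\frac{s-2w^r}{(w\lambda)^r}\in\fm_L.
\]
Indeed, by (U1) we have $v_L(\eta)=v_L(\Delta)>0$ if $q\neq r$, while \eqref{eq:hyp} gives $v_L(\eta)\geq3g-r=g-1>0$ if $q=r$.

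Now substitute $x=w(2+\lambda X)$. Then $x-w\omega_j=w\lambda(X-\varepsilon_j)$ for $0\leq j\leq g$, so Lemma \ref{lem:dickson}(3) becomes
\begin{equation}\label{eq:sub1}
F(x)=(w\lambda)^r\bigl(XP(X)^2-\eta\bigr),\qquad P(X)=\prod_{j=1}^g(X-\varepsilon_j).
\end{equation}
By (U2), the reduction of $XP(X)$ has $g+1$ distinct roots.

\begin{proposition}\label{prop:model1}
If $C=C_r^+$ and $q\mid a$, then $C/L$ has an equation $Y^2=\phi(X)$ with $\phi$ $(g+1)$-nodal. In all other cases, $C/L$ has an equation $Y^2=\lambda\,\phi(X)$ with $\phi$ $g$-nodal.
\end{proposition}

\begin{proof}
For $C_r$ and $C_r^-$, put $y=(w\lambda)^gY$. By \eqref{eq:sub1} we get $Y^2=\lambda\phi$ with $\phi=w(XP^2-\eta)$, which is $g$-nodal.

For $C_r^+$ we have $w=\pm c$. Since $s-2c^r=-4b^p$ and $s+2c^r=4a^p$, we have $w=c$ if $q\mid b$, and $w=-c$ if $q\mid a$. If $q\mid b$, then $x+2c=w(4+\lambda X)$, and $y=(w\lambda)^gY$ gives $Y^2=\lambda\phi$ with
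\[
\phi=w^2(4+\lambda X)(XP^2-\eta).
\]
The factor $4+\lambda X$ takes the value $\omega_j+2$ at $\varepsilon_j$. This is a unit by (U3), so $\phi$ is again $g$-nodal. If $q\mid a$, then $x+2c=w\lambda X$, and $y=(w\lambda)^{g+1}Y$ gives
\begin{equation}\label{eq:lines}
Y^2=\bigl(XP(X)\bigr)^2-\eta X,
\end{equation}
whose right-hand side is $(g+1)$-nodal.
\end{proof}

\subsection{Conductor exponents}

\begin{theorem}\label{thm:div}
The exponents in cases \textup{(a)}, \textup{(b)} and \textup{(c)} are as stated in Theorem \ref{thm:main}. If $r\mid\Delta$, then $F$ is reducible over $\Q_r$.
\end{theorem}

\begin{proof}
The reduction of $XP^2-\eta$ has a simple root at $0$. By Hensel's lemma and \eqref{eq:sub1}, $F$ has a root in $L$. As $[L:\Q_q]\leq g<r$, it is reducible over $\Q_q$. To find the exponents, we apply Lemma \ref{lem:nodal} to the equations of Proposition \ref{prop:model1}.

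\smallskip
\textbf{Case (a):} Here $\lambda$ is a unit, so $\n(C/L)=g$ by Lemma \ref{lem:nodal}(1). Since $L/\Q_q$ is unramified, $\n(C/\Q_q)=g$ too.

\smallskip
\textbf{Case (b):} Here $v_L(\lambda)=1$ and $L/\Q_r$ is tame. Parts (2) and (3) of Lemma \ref{lem:nodal} give $\n(C/K)=2g=r-1$ both for $K=\Q_r$ and for $K=L$.

\smallskip
\textbf{Case (c):} Parts (1) and (3) of Lemma \ref{lem:nodal} give $\n(C/L)=g$ and $\nw(C/\Q_r)=0$. For the tame part over $\Q_r$, we determine the action of $I=I_{\Q_r}$ on the dual graph $\Upsilon$ of the stable model \eqref{eq:lines}. The special fibre consists of the two lines $Y=\pm X\bar P(X)$, which meet at the nodes $(\bar\varepsilon_j,0)$ for $0\leq j\leq g$. The function
\[
\frac{Y}{XP(X)}=\frac{y}{(x-2w)\,w^g\,h_r(x/w)}
\]
is defined over $\Q_r$, and it reduces to $1$ on one line and to $-1$ on the other. So $I$ preserves each line. The $j$-th node is the reduction of any point of $C(\overline{\Q}_r)$ with $x=w\omega_j$. So $I$ permutes the nodes as it permutes $\omega_0,\dots,\omega_g$. Since $L/\Q_r$ is totally ramified of degree $g$, there are two orbits, $\{\omega_0\}$ and $\{\omega_1,\dots,\omega_g\}$.

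Orient every edge of $\Upsilon$ from the first line to the second. As an $I$-module, $H^1(\Upsilon,\Q_2)$ is then the space of functions on the nodes modulo constants, so its invariants have dimension $2-1=1$. Theorem \ref{thm:groth}(2) gives $\dim V^I=1$, and hence $\n(C/\Q_r)=2g-1=r-2$.
\end{proof}

\begin{cor}\label{cor:twist}
In case \textup{(b)}, the quadratic twist of $C/L$ by any uniformizer $\varpi$ is semistable, with conductor exponent $g$.
\end{cor}

\begin{proof}
The twist has the equation $Y^2=\varpi\lambda\,\phi(X)$, with $\phi$ $g$-nodal and $v_L(\varpi\lambda)=2$. Apply Lemma \ref{lem:nodal}(1).
\end{proof}

\section{Places not dividing \texorpdfstring{$\Delta$}{Delta}}\label{sec:nondiv}

\subsection{Roots of the defining polynomial}

Assume that $q\nmid\Delta$, and let $\gamma\in\overline{\Q}_q$ be any root of $F$. The factors on the left of \eqref{eq:root} are integral and their product is a unit. Therefore
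\begin{equation}\label{eq:units}
F'(\gamma)/r\ \text{ is a unit,}\qquad\text{and}\qquad\gamma+2c\ \text{ is a unit if }z=c^2.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Suppose that $r\nmid\Delta$. If $r^2\nmid F(s)$, then $F(s+x)$ is Eisenstein at $r$. If $r^2\mid F(s)$, then $F$ has a root in $\Z_r$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dickson} we have $F(s+x)\equiv(s+x)^r-s\equiv x^r\pmod r$, which proves the first claim. It also shows that every root of $F$ has the same reduction as $s$, so $F'(s)/r$ is a unit by \eqref{eq:units}. If $r^2\mid F(s)$, then the polynomial $r^{-2}F(s+rX)$ has integer coefficients, and
\[
r^{-2}F(s+rX)\equiv\frac{F(s)}{r^2}+\frac{F'(s)}{r}\,X\pmod r.
\]
By Hensel's lemma it has a root in $\Z_r$.
\end{proof}

\subsection{The second substitution}

Let $q=r\nmid\Delta$. Choose a root $\gamma$ of $F$, taking $\gamma\in\Z_r$ if $F$ is reducible over $\Q_r$; this is possible by Lemma \ref{lem:dichotomy}. Put $L=\Q_r(\zeta,\gamma)$.

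\begin{proposition}\label{prop:model2}
The curve $C/L$ has an equation $Y^2=\pi\,\phi(X)$ with $\phi$ $0$-nodal, and $v_L(\pi)$ is odd.
\end{proposition}

\begin{proof}
The degree of $\gamma$ over $\Q_r$ is $1$ or $r$, hence prime to $r-1$. So $[L:\Q_r(\zeta)]$ is also $1$ or $r$, and the uniformizer $\pi$ of $\Q_r(\zeta)$ has odd valuation in $L$.

Write $F(\gamma+x)=x^r+\sum_{i=1}^{r-1}a_ix^i$. Since $F\equiv x^r-s\pmod r$, every $a_i$ lies in $r\cO_L=\pi^{r-1}\cO_L$. By \eqref{eq:units}, $a_1=F'(\gamma)=u\pi^{r-1}$ for a unit $u$. Hence
\[
\psi(X)\coloneqq\pi^{-r}F(\gamma+\pi X)\equiv X^r+uX\pmod{\fm_L},
\]
and this reduction is separable, because its derivative is $\bar u\neq0$. Substitute $x=\gamma+\pi X$ and $y=\pi^gY$. We get $Y^2=\pi\phi$, with $\phi=\psi$ for $C_r$ and $C_r^-$, and with $\phi=(\gamma+2c+\pi X)\psi$ for $C_r^+$. The extra factor reduces to a non-zero constant by \eqref{eq:units}.
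\end{proof}

\subsection{Conductor exponents}

\begin{theorem}\label{thm:nondiv}
In case \textup{(d)} the curve $C$ has good reduction. The exponents in cases \textup{(d)}, \textup{(e)} and \textup{(f)} are as stated in Theorem \ref{thm:main}. If $C=C_r$, then $F$ is reducible over $\Q_r$.
\end{theorem}

\begin{proof}
For $C_r$, Lemma \ref{lem:dickson}(1) with $(\alpha,\beta)=(a,-b)$ gives $F(a-b)=0$. This proves the last claim.

\smallskip
\textbf{Case (d):} Here $r$ is a unit, so \eqref{eq:units} shows that the monic polynomial defining $C$ is separable modulo $q$. Thus $C$ has good reduction, and both exponents vanish.

\smallskip
In the other two cases, Proposition \ref{prop:model2} and Lemma \ref{lem:nodal}(2) give $\nt(C/K)=2g$ for both of the subfields $K=\Q_r$ and $K=\cK_\fq$ of $L$. It remains to find the wild parts.

\smallskip
\textbf{Case (e):} Here $L=\Q_r(\zeta)$ is tame over $\Q_r$. The wild parts vanish by Lemma \ref{lem:nodal}(3), and both exponents equal $2g=r-1$.

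\smallskip
\textbf{Case (f):} By Lemma \ref{lem:dichotomy}, $F(s+x)$ is Eisenstein. Up to sign, $\disc F$ is the product of the values of $F'$ at the $r$ roots of $F$, so it has $r$-adic valuation $r$ by \eqref{eq:units}. Lemma \ref{lem:wild} gives $\nw(C/\Q_r)=r-2g=1$, and then \eqref{eq:basechange} gives $\nw(C/\cK_\fq)=g$. The exponents are therefore $2g+1=r$ and $3g=\frac{3(r-1)}{2}$.
\end{proof}

At every odd prime dividing $r\Delta$ the exponent is positive, so $C$ and its Jacobian have bad reduction there. This completes the proof of Theorem \ref{thm:main}.

\end{document}
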